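\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\title{\bf On the Classification of\\ Non-Commutative $G_2$ Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the non-commutative $G_2$ structures on $\R^7$. Such a structure consists of a unitary involutive solution $R$ of the Yang--Baxter equation, with a metric and a cross product obeying the $G_2$ identities when the flip is replaced by $R$. No orbifold group is chosen in advance, and $R$ need not be diagonal. We show that the solutions form exactly three one-parameter families, two of which have non-abelian orbifold groups. The eight known sign solutions account for two points of the first family. We then give matrix representations. The main step holds for every compact Lie group: if the group carries a nondegenerate unitary dual $2$-cocycle, its identity component is a torus.
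\end{abstract}

\section{Introduction}

Non-commutative (NC) coordinates appear naturally for D-branes on orbifolds with discrete torsion. Berenstein and Leigh used them to construct NC Calabi--Yau spaces whose centre is the commutative orbifold \cite{BL}. Belhaj and Garc\'\i a del Moral carried this method over to $G_2$ structures \cite{BG}. They fixed the orbifold group $\Z_2^3$, took relations $Y_iY_j=\Theta_{ij}Y_jY_i$, and found eight sign matrices $\Theta$ compatible with the three-form. They also pointed to the link with the Yang--Baxter equation and to the possibility of using other subgroups of $G_2$.

Once the diagonal ansatz is dropped, the problem becomes that of finding all unitary dual $2$-cocycles, or twists, of the group $G_2$. Twists of compact groups were introduced by Landstad and Wassermann in the study of ergodic actions \cite{La,W1}. Each comes from a nondegenerate twist of a closed subgroup. For finite subgroups this is a question about projective representations \cite{Mo}. The obstacle is to control the subgroups of positive dimension.

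Wassermann treated $SU(2)$, $SU(2)\times SU(2)$ and $SU(3)$ \cite{W2}. Neshveyev and Tuset describe the general case as wide open, and ask whether a connected compact group with a nondegenerate twist must be abelian \cite{NT}. Etingof and Gelaki asked the corresponding question for reductive groups \cite{EG2}. Recently Gelaki described the twists of groups whose identity component is already a torus, and answered the question for twists in a regular deformation of the trivial one \cite{Ge}. For the $q$-deformed groups with $q\ne1$ the dimension-preserving twists are known, but that method does not reach $q=1$ \cite{NY}.

The aim of this paper is to solve the problem for $G_2$ completely (Theorem~\ref{main}). To do so we answer the question above for unitary twists of all compact Lie groups, connected or not (Theorem~\ref{torus}). The proof turns the trace property of the twisted algebra into a reciprocity law for integer multiplicities. Cohen's idempotent theorem then shows that this law is incompatible with the Weyl integration formula.

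The paper is organized as follows. Section 2 gives the constraint equations and the three families of solutions. Section 3 proves that there are no others. Section 4 gives matrix representations, and Section 5 our conclusions. A lemma in harmonic analysis is proved in the appendix.

\section{NC $G_2$ structure}

We first recall the commutative structure. Write $\R^7=\R\oplus\C^3$, with the Euclidean metric and
\[
\varphi=dx\wedge\tfrac i2\sum_a dz_a\wedge d\bar z_a+{\rm Re}\,(dz_1\wedge dz_2\wedge dz_3).
\]
The stabilizer of $\varphi$ is the compact group $G_2$. Let $V$ be the complexification of $\R^7$. We denote the metric by $g_0\in V\otimes V$, the cross product defined by $\varphi$ by $m_0:V\otimes V\to V$, and the flip by $\Sigma$.

\subsection{Constraint equations}

A \emph{NC $G_2$ structure} is a finite-dimensional Hilbert space $E$, with an operator $R$ on $E\otimes E$, a vector $g\in E\otimes E$ and a map $m:E\otimes E\to E$, such that
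\begin{gather}
R=R^*=R^{-1},\qquad R_1R_2R_1=R_2R_1R_2,\label{c1}\\
Rg=g,\qquad (g^*\otimes1)(1\otimes g)=1,\qquad g^*g=7,\label{c2}\\
mR=-m,\qquad m^*=-(m\otimes1)(1\otimes g),\label{c3}\\
R_2R_1(1\otimes g)=g\otimes1,\qquad R(1\otimes m)=(m\otimes1)R_2R_1,\label{c4}\\
m^*m+(m\otimes1)(1\otimes m^*)=1+gg^*-2R.\label{c5}
\end{gather}
Here $R_1=R\otimes1$ and $R_2=1\otimes R$. An isomorphism is a unitary map preserving $R$, $g$ and $m$. The three-form is $(m^*\otimes1)g$. The coordinate algebra is generated by the components of $Y=\sum_iv_i\otimes Y_i$, for a basis $v_i$ of $E$, subject to
\begin{equation}\label{coord}
R\,(Y\otimes Y)=Y\otimes Y.
\end{equation}

The commutative structure $(V,\Sigma,g_0,m_0)$ is a solution. For it, (\ref{c5}) expresses the fact that $\varphi_{ijp}\varphi_{klp}-\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$ is totally antisymmetric. Equation (\ref{c4}) says that $R$ preserves the metric and the three-form. Suppose that $R(v_i\otimes v_j)=\Theta_{ij}v_j\otimes v_i$ in the real basis of \cite{BG}, and that $g,m$ have their classical nonzero positions. Then (\ref{c1}), (\ref{c2}) and (\ref{c4}) give the constraints of that paper:
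\begin{equation}\label{signs}
\Theta_{ii}=\Theta_{ij}\Theta_{ji}=\Theta_{ij}^2=1,\qquad \Theta_{ij}\Theta_{ik}\Theta_{il}=1\quad\text{if }\varphi_{jkl}\neq0 .
\end{equation}

A \emph{twist} of a compact group $G$ is a family of unitaries $J_{\pi,\sigma}$ on $V_\pi\otimes V_\sigma$, natural in the finite-dimensional unitary representations $\pi,\sigma$. It equals $1$ when $\pi$ or $\sigma$ is trivial, and satisfies
\[
J_{\pi\otimes\sigma,\xi}(J_{\pi,\sigma}\otimes1)=J_{\pi,\sigma\otimes\xi}(1\otimes J_{\sigma,\xi}).
\]
A twist makes the forgetful functor a unitary tensor functor from $\Rep G$ to finite-dimensional Hilbert spaces. Every such functor arises in this way \cite[Theorem 1.1]{NT}. Two twists are equivalent if their functors are unitarily isomorphic. A twist of a closed subgroup is also a twist of $G$, and conjugate twists are equivalent.

\begin{lemma}\label{dict}
Equivalence classes of twists of $G_2$ correspond bijectively to isomorphism classes of NC $G_2$ structures, through
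\begin{equation}\label{Rgm}
E=V,\qquad R=J^{-1}\Sigma J,\qquad g=J^{-1}g_0,\qquad m=m_0J,\qquad J=J_{V,V}.
\end{equation}
\end{lemma}

\begin{proof}
A unitary tensor functor preserves (\ref{c1})--(\ref{c5}), so (\ref{Rgm}) is a solution. For the converse we use the diagram calculus for cross products; compare \cite{Ro,Ku}.

Draw $R$ as a crossing, $g,g^*$ as a cup and a cap, and $m,m^*$ as trivalent vertices. By (\ref{c1}), (\ref{c4}) and their adjoints, a strand can be moved across any part of a diagram. Equation (\ref{c2}) removes zigzags and curls, and (\ref{c3}) makes the vertex totally antisymmetric. The value of a diagram therefore depends only on its graph and on the cyclic orders at the vertices.

Closed diagrams have the same value in every solution. Indeed, a circle gives $7$, and a vertex with a loop gives $0$ because $mg=mRg=-mg$. Applying (\ref{c5}) to an edge of a cycle shortens the cycle, up to diagrams with fewer vertices, and induction applies.

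A linear combination $f$ of diagrams vanishes as an operator exactly when the closure of $f^*f$ vanishes, since $g$ is nondegenerate. So diagrams satisfy the same linear relations in every solution. In the commutative one they span all $G_2$-intertwiners between tensor powers of $V$ \cite{Sc}, and every irreducible representation occurs in such a power. Hence $V\mapsto E$, $g_0\mapsto g$, $m_0\mapsto m$ defines a unitary tensor functor on $\Rep G_2$. Its unitary isomorphisms with another such functor are the unitaries preserving $g$ and $m$.
\end{proof}

\subsection{Three families of solutions}

Let $T$ be the diagonal torus of $SU(3)\subset G_2$, and put $\omega=e^{2\pi i/3}$. We identify the character lattice $P$ of $T$ with $\Z[\omega]$. The space $V$ has an orthonormal basis $v_0,v_{\pm a}$ of weights $0,\pm\lambda_a$, where $\lambda_a=\omega^{a-1}$ and $a=1,2,3$. We normalize the area form on $P$ by $\lambda_1\wedge\lambda_2=1$. The Weyl group is dihedral of order $12$, and all roots are primitive vectors of $P$.

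The maps
\[
\rho_1=1,\qquad \rho_2:(x,z)\mapsto(-x,\bar z),\qquad \rho_3:v_{\pm a}\mapsto v_{\pm(a+1)},\ \ v_0\mapsto v_0
\]
belong to $G_2$ and act on $P$ as $1,-1,\omega$. They generate a group $\Z_6$, and $T\rtimes\Z_6$ is the preimage of the rotations of the Weyl group. Define $\rho_n$-invariant homomorphisms $\epsilon_n:P\to\Z_n$ by
\[
\epsilon_1=0,\qquad \epsilon_2(\lambda_1)=0,\quad\epsilon_2(\lambda_2)=\epsilon_2(\lambda_3)=1,\qquad \epsilon_3(\lambda_a)=1.
\]
For real $\theta$, and vectors $v,v'$ of weights $\lambda,\mu$ in any two representations, set
\begin{equation}\label{J}
J_{n,\theta}(v\otimes v')=\exp\Big(\frac{i\theta}{2}\,\lambda\wedge w_\lambda\mu\Big)\;v\otimes w_\lambda v',\qquad w_\lambda=\rho_n^{\,\epsilon_n(\lambda)}.
\end{equation}
Since $w_{\lambda+w_\lambda\mu}=w_\lambda w_\mu$ and rotations preserve $\wedge$, this is a twist of $T\rtimes\Z_n$. Put $q=e^{in\theta}$, and write ${\cal S}(n,q)$ for the structure (\ref{Rgm}). The subgroup that supports a twist, made precise in Section 3.1, will be called its orbifold group.

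\begin{theorem}\label{main}
Up to isomorphism, ${\cal S}(n,q)$ depends on $\theta$ only through $q$. Every NC $G_2$ structure is isomorphic to some ${\cal S}(n,q)$ with $n\in\{1,2,3\}$ and $|q|=1$. All isomorphisms in this list follow from
\[
{\cal S}(n,q)\cong{\cal S}(n,\bar q),\qquad {\cal S}(2,1)\cong{\cal S}(1,-1),\qquad {\cal S}(3,1)\cong{\cal S}(1,\omega).
\]
The orbifold group is $(\Z_r\times\Z_{nr})\rtimes\Z_n$ if $q$ has finite order $r$, and $T\rtimes\Z_n$ otherwise. It is non-abelian exactly when $n>1$ and $q\ne1$.
\end{theorem}

The solutions thus form three intervals joined into a tree. Typical relations (\ref{coord}) are
\[
\begin{array}{ll}
n=1:&Y_2Y_1=e^{i\theta}\,Y_1Y_2,\\[2pt]
n=2:&Y_{-1}Y_2=e^{i\theta}\,Y_2Y_1,\qquad Y_0Y_2=-Y_2Y_0,\\[2pt]
n=3:&Y_2Y_3=e^{i\theta}\,Y_1^2 .
\end{array}
\]
The first family is the familiar toric deformation \cite{CL}. The other two combine it with the Etingof--Gelaki construction of twists from bijective $1$-cocycles \cite{EG1}, and fall within the general description in \cite{Ge}. The main content of the theorem is that the list is complete.

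We make two comments. First, label the seven real axes by the nonzero characters of $\Z_2^3$. Then (\ref{signs}) says that $\Theta$ is an alternating bicharacter. Each of the seven nontrivial ones has a radical of order two, so it comes from a subgroup $\Z_2^2$, which lies in a maximal torus. The eight solutions of \cite{BG} are therefore ${\cal S}(1,1)$ and seven copies of ${\cal S}(1,-1)$.

Second, the account of \cite{W2} given in \cite{NT} states that every twist of $SU(3)$, or of a quotient of $SU(2)\times SU(2)$, comes from a maximal torus. In that form the statement needs correction, since our families $n=3$ and $n=2$ lie in $SU(3)$ and $SO(4)$. For a direct check, take $\Z_3\times A_4\subset SU(3)$, of order $36$. The spinor representation of $A_4$, tensored with the clock and shift representation of the quotient $\Z_3^2$, is an irreducible projective representation of dimension $6$. So this non-abelian group has a nondegenerate twist. We do not use the results of \cite{W2}.

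\section{Solving the constraint equations}

\subsection{The orbifold group of a twist}

We use the following results of \cite{HKLS,La,W1}. They are collected in \cite[Section 1]{NT}.

\medskip\noindent
(A) Equivalence classes of twists of a compact group $G$ correspond bijectively to isomorphism classes of \emph{full multiplicity} actions $\beta$ of $G$ on von Neumann algebras. These are the actions in which each irreducible $\pi$ occurs $d_\pi=\dim\pi$ times. The invariant state $\tau$ is a faithful trace. Let $A$ be the $*$-algebra of $G$-finite elements. There is a natural family of unitary matrices $U_\pi=(u_{ia})$ over $A$ with $\beta_h(U_\pi)=U_\pi\pi(h)$. Each is unique up to a scalar unitary matrix on the left, and the twist is recovered from
\begin{equation}\label{UU}
U_{\pi\otimes\sigma}=J_{\pi,\sigma}\,(U_\pi)_{13}(U_\sigma)_{23}.
\end{equation}
The matrix $(u_{ia}^*)$ is also unitary. For irreducible $\pi$, the elements $d_\pi^{1/2}u_{ia}$ form an orthonormal basis of the $\pi$-isotypic part of $L^2(A,\tau)$.

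\medskip\noindent
(B) A twist is \emph{nondegenerate} if its von Neumann algebra is a factor. Every twist of $G$ is equivalent to a nondegenerate twist of a closed subgroup $H$, and this pair is unique up to conjugation. The centre of $A$ is the algebra of $G$-finite functions on $G/H$. We call $H$ the \emph{orbifold group}.

\medskip\noindent
(C) For a nondegenerate twist of a finite group $H$, one has $A=\Mat_N(\C)$ with $N^2=|H|$. The action comes from a projective representation whose multiplier $\alpha$, the discrete torsion, has twisted group algebra $\C_\alpha[H]\cong\Mat_N(\C)$.

\subsection{The identity component}

\begin{theorem}\label{torus}
If a compact Lie group $H$ has a nondegenerate twist, then its identity component $H^0$ is a torus.
\end{theorem}

\begin{proof}
\emph{Step 1: decomposition over conjugacy classes.} Let the matrix coefficients of $H$ act on $L^2(A,\tau)$ by
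\[
\pi_{ab}\triangleright x=\sum_i u_{ia}^*\,x\,u_{ib}.
\]
This is the Miyashita--Ulbrich action of Hopf--Galois theory. It is well defined by naturality, and it is multiplicative because $J$ cancels when (\ref{UU}) is inserted. By (A) we may use $(u_{ia}^*)$ in place of $U_{\bar\pi}$. So $\bar\pi_{ab}$ acts by $x\mapsto\sum_iu_{ia}xu_{ib}^*$, which is the adjoint of $\pi_{ab}\triangleright$ since $\tau$ is a trace.

We obtain a $*$-representation by bounded operators, which extends to $C(H)$. The rule $\beta_h(U_\pi)=U_\pi\pi(h)$ shows that it is covariant for the conjugation action of $H$ on itself.

In particular, class functions commute with $\beta$ and preserve the finite-dimensional isotypic parts. They are therefore simultaneously diagonalizable, and $L^2(A)$ is the direct sum of the spectral subspaces ${\cal H}_c$ of the conjugacy classes $[c]$. By Mackey's imprimitivity theorem, ${\cal H}_c$ is induced from a unitary representation ${\cal E}_c$ of the centralizer $Z_H(c)$. The multiplicity of $\sigma$ in ${\cal H}_c$ is
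\begin{equation}\label{frob}
\mult(\sigma,c)=\dim{\rm Hom}_{Z_H(c)}(\sigma,{\cal E}_c).
\end{equation}
For fixed $\sigma$ it is finite, and it vanishes for all but finitely many classes.

An element $x\in A$ lies in ${\cal H}_1$ exactly when $U_\pi^*xU_\pi=x$ for all $\pi$, that is, when it is central. Nondegeneracy therefore gives
\begin{equation}\label{H1}
{\cal H}_1=\C1 .
\end{equation}

\emph{Step 2: reciprocity.} Let $\pi,\sigma$ be irreducible, and write $U_\sigma=(u'_{jb})$. Compute the trace of the character $\chi_\pi$ on the $\sigma$-isotypic part, once from its eigenvalues and once in the basis of (A). After division by $d_\sigma$ this gives
\[
\sum_{[c]}\mult(\sigma,c)\,\chi_\pi(c)=\sum_{i,a,j,b}\tau\big(u'^{\,*}_{jb}\,u_{ia}^*\,u'_{jb}\,u_{ia}\big).
\]
Complex conjugation of the right side exchanges $\pi$ and $\sigma$. Extending $\mult$ additively, we get
\begin{equation}\label{rec}
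\sum_{[c]}\mult(f',c)\,f(c)=\overline{\sum_{[c]}\mult(f,c)\,f'(c)}
\end{equation}
for all virtual characters $f,f'$ of $H$.

\emph{Step 3: passage to a maximal torus.} For the rest of this proof, $T$ is a maximal torus of $H^0$ and $P$ is its character lattice. Put $W=N_H(T)/T$ and $W_0=N_{H^0}(T)/T$. The classes of $H$ contained in $H^0$ correspond to the $W$-orbits in $T$.

For $\lambda\in P$, the sum $\sum_{w\in W_0}t^{w\lambda}$ defines a virtual character of $H^0$. Let $f_\lambda$ be the virtual character of $H$ induced from it. It vanishes outside $H^0$ and equals $\sum_{w\in W}t^{w\lambda}$ on $T$. With $W_t$ the stabilizer of $t$, define
\[
M(t,\mu)=|W_t|\,\mult(f_\mu,t)\in\Z,\qquad S(\lambda,\mu)=\sum_{t\in T}M(t,\mu)\,t^\lambda .
\]
These sums are finite, and they have three properties.

(i) Equation (\ref{rec}) for $f_\lambda,f_\mu$ reads $S(\lambda,\mu)=\overline{S(\mu,\lambda)}$.

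(ii) Choose a basis $\eta_j$ of $P$, and set
\[
p(t)=\prod_{1\neq w\in W_0}\ \sum_j|t^{w\eta_j}-t^{\eta_j}|^2 .
\]
This is a nonzero, nonnegative trigonometric polynomial with integer coefficients. If $p(t)>0$, then $t$ has trivial stabilizer in $W_0$, so $Z_H(t)\cap H^0=T$. The restriction of $f_\mu$ to $Z_H(t)$ then vanishes outside $T$ and is a sum of characters on $T$. Its inner product with every irreducible character of $Z_H(t)$ is thus nonnegative. By (\ref{frob}), $M(t,\mu)\geq0$ whenever $p(t)>0$.

(iii) By (\ref{H1}) and the Weyl integration formula,
\[
M(1,\mu)=|W|\int_Hf_\mu=|W|\int_Tt^\mu\,\delta(t)\,dt,\qquad \delta(t)=\prod_{\text{roots }\gamma}(1-t^\gamma).
\]

Lemma~\ref{harm} of the appendix shows that (i)--(iii) force $\delta$ to be constant. If $H^0$ had a root, $\delta$ would vanish at $1$ without vanishing identically. Hence $H^0$ is a torus.
\end{proof}

\subsection{Orbifold groups in $G_2$}

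We return to the notation of Section 2.2, and write $T[r]$ for the $r$-torsion of $T$.

\begin{lemma}\label{sub}
Every closed subgroup $H\subset G_2$ with a nondegenerate twist is conjugate to a subgroup of $T\rtimes\Z_6$.
\end{lemma}

\begin{proof}
\emph{Step 1: infinite groups.} By Theorem~\ref{torus}, $H^0$ is a torus. Its characters grade $A$, and the part $A_0$ of degree zero is finite-dimensional. Let $e$ be a minimal projection of $A_0$. Each homogeneous part of $eAe$ is zero or is spanned by a unitary of this corner. So $eAe$ is a twisted group algebra of a lattice $P_e$ of characters, with an alternating commutator bicharacter $\kappa$.

A corner of an infinite-dimensional finite factor is again such a factor. Hence $P_e\ne0$ and $\kappa$ is nondegenerate. This forces rank two, and we may take $H^0=T$.

If $e'$ is another minimal projection of $A_0$, factoriality gives a nonzero homogeneous element of $e'Ae$. It is a multiple of a partial isometry, which identifies the two graded corners. Thus $(P_e,\kappa)$ is independent of $e$, and so is $H$-invariant. A reflection sends $\kappa$ to $\kappa^{-1}$, and $\kappa^2=1$ would put $2P_e$ in the radical. Therefore $H/T$ consists of rotations.

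\medskip
From now on $H$ is finite, of order $N^2$. We need two consequences of (C).
\begin{itemize}
\item[(a)] A subgroup with trivial Schur multiplier has order dividing $N$. Indeed, inducing a one-dimensional $\alpha$-representation shows that $N$ divides its index. This applies to cyclic groups and to all finite subgroups of $SU(2)$, such as the quaternion group $Q_8$. In particular, no nontrivial Sylow subgroup of $H$ is cyclic.
\item[(b)] By Clifford's theorem, $H$ permutes the irreducible $\alpha$-representations of any normal subgroup transitively. So a normal subgroup with trivial Schur multiplier is abelian.
\end{itemize}

\emph{Step 2: a finite $H$ normalizes a maximal torus.} A finite subgroup of $G_2$ that is irreducible on $V$ has order divisible by $7$. By \cite{CW} it lies in one of $2^3\!\cdot\! GL_3(2)$, $PSL_2(13)$, $PGL_2(7)$, $PSL_2(8)$ or $G_2(2)$. None of these has order divisible by $49$. Since $|H|$ is a square, $H$ is reducible on $V$, and hence on $\R^7$ because $7$ is odd.

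So $H$ preserves a real subspace of dimension at most three. An invariant plane gives an invariant line by the cross product. A non-associative invariant $3$-plane gives one by the associator. Thus $H$ lies in the stabilizer $SO(4)$ of an associative $3$-plane, or in the stabilizer $SU(3)\rtimes\Z_2$ of a line. Recall that $SO(4)$ is also the centralizer of an involution.

Suppose $H\subset SO(4)$, and let $H_1,H_2$ be its images in the two factors of $SO(3)\times SO(3)$. If both are cyclic or dihedral, $H$ normalizes a maximal torus. Otherwise we may assume that $H_1$ is $A_4$, $S_4$ or $A_5$. A Sylow $3$-subgroup of $H$ is non-cyclic by (a), while its image in $H_2$ is cyclic. So the kernel of $H\to H_2$ contains an element of order $3$. This kernel lies in $SU(2)$ and is abelian by (b). But $H_1$ has no abelian normal subgroup of order divisible by $3$, a contradiction.

Suppose $H\subset SU(3)\rtimes\Z_2$, and put $H^+=H\cap SU(3)$. If $H^+$ is reducible on $\C^3$, then $H$ permutes its isotypic components. With three components, $H$ normalizes a maximal torus. With two, it centralizes an involution, which is the previous case. With one, $H^+$ is scalar and $|H|$ is a square dividing $6$, so $H=1$.

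If $H^+$ is irreducible, its Sylow $3$-subgroup is non-cyclic and so contains the centre $Z$ of $SU(3)$. There are two cases.
\begin{itemize}
\item $H^+$ is primitive. By Blichfeldt's list \cite{Bl}, its order is $108$, $216$, $648$, $180$, $504$ or $1080$. The only square possible for $|H|$ is $2\cdot648=36^2$. The Hessian group of order $648$ contains $Q_8$, which contradicts (a).
\item $H^+$ permutes three independent lines, with diagonal subgroup $D$. Then $D\ne Z$, since otherwise $H^+$ would have an abelian subgroup of index at most two. If $H$ permutes these lines, we are done. Otherwise $H^+$ has a second such frame, with diagonal subgroup $D'$ conjugate to $D$ in $H$. A non-scalar diagonal normal subgroup has three distinct characters and determines the frame, so $D\cap D'=Z$. Then $D'/Z$ is a nontrivial abelian normal subgroup of the transitive group $H^+/D\subset S_3$. It has order $3$, so $|D|=9$. The $3$-part of $|H|$ is then $27$, which is not a square.
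\end{itemize}

\emph{Step 3: removing reflections.} Let $H$ normalize $T$, and put $D=H\cap T$ and $K=H/D$. We may assume that $K$ contains a reflection $s$. For commuting $x,y\in H$ write $\kappa(x,y)=\alpha(x,y)/\alpha(y,x)$. Let $D_0$ be the radical of $\kappa$ on $D$.

The group $D$ is a quotient of a rank two lattice on which $s$ has determinant $-1$. Invariance of $\kappa$ therefore gives $\kappa^2=1$ on $D$. So $D_0$ contains all squares of $D$, and $[D:D_0]$ is $1$ or $4$.

The set $X$ of irreducible $\alpha$-representations of $D$ is a torsor over the dual group $\widehat D_0$, a quotient of $P$. By (b), $K$ acts transitively on $X$, by affine maps. A stabilizer has order
\[
|K|/|D_0|=|H|\big/\big([D:D_0]\,|D_0|^2\big).
\]
This is a square dividing $12$, so it is $1$ or $4$.

If $|K|=6$, then $\widehat D_0$ is a quotient of $\Z[\omega]$ by an ideal of norm $6$, and no such ideal exists. If $|K|=12$, the rotation $-\omega$ of order $6$ has a fixed point on $X$, because $1+\omega$ is a unit. This is impossible as well. Hence $|K|$ is $2$ or $4$. If $D=D_0$, it follows that $|H|$ is $4$ or $16$.

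Suppose instead that $[D:D_0]=4$. Then $D\supset T[2]$, and $D$ is the full preimage of $D_0$ under squaring in $T$. The fixed group $T^s$ is a circle, since $s$ exchanges the two vectors of a basis of $P$. Let $h\in H$ lift $s$. Every $x\in D_0\cap T^s$ equals $d^2$ for some $d$ in the cyclic group $D\cap T^s$, which also contains $h^2$. Thus
\[
\kappa(x,h)=\kappa(d,h)^2=\kappa(d,h^2)=1 .
\]
The number of fixed points of $s$ on $X$ is the trace of conjugation by $h$ on $\C_\alpha[D_0]$. It equals $|D_0\cap T^s|$, which is positive. So stabilizers have order $4$, $D_0=1$ and $|H|=16$.

Each group of order $4$ or $16$ with cyclic centre contains $\Z_4$ in the first case, and $\Z_8$ or $Q_8$ in the second. By (a), the centre of $H$ therefore contains $\Z_2^2$. Two commuting elements of the simply connected group $G_2$ lie in a maximal torus, so after conjugation this subgroup is $T[2]$. The centralizer of $T[2]$ is $T\rtimes\Z_2$, which contains $H$.
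\end{proof}

\subsection{Twists of $T\rtimes K$}

Let $K\subset\Z_6$, and consider any twist of $T\rtimes K$. Its algebra is graded by weights, $A=\bigoplus_{\lambda\in P}A_\lambda$, with $\dim A_\lambda=|K|$. The group $K$ acts with full multiplicity on $A_0$. Since $K$ is cyclic, (B) and (C) give $A_0=C(K)$. Write its minimal projections as $e_k=\beta_k(e)$.

If $x\in e_kA_\lambda e_l$ and $y\in e_kA_\lambda e_{l'}$ are nonzero, then $y$ is proportional to $x(x^*y)$, with $x^*y\in e_lA_0e_{l'}$. Hence $l=l'$ and $y\in\C x$. Counting dimensions, each $e_kA_\lambda$ is a line. So $eA_\lambda$ is spanned by a partial isometry $x_\lambda\in eA_\lambda e_{w_\lambda}$, for a unique $w_\lambda\in K$. We take $x_0=e$. The elements $\beta_k(x_\lambda)$ form a basis of $A$, and
\begin{equation}\label{xx}
x_\lambda\,\beta_{w_\lambda}(x_\mu)=\psi(\lambda,\mu)^{-1}x_{\lambda+w_\lambda\mu},\qquad w_{\lambda+w_\lambda\mu}=w_\lambda w_\mu,
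\end{equation}
for some phases $\psi$.

Thus $L=\{(\lambda,w_\lambda)\}$ is a subgroup of $P\rtimes K$ acting simply transitively on $P$. By associativity, $\psi$ is a $2$-cocycle on $L$. Rescaling the $x_\lambda$ changes it by an arbitrary coboundary. Conversely, for any such pair $(L,\psi)$, the rule (\ref{xx}) defines a twisted groupoid algebra with a full multiplicity action.

To recover the twist, let $\Pi_\lambda$ be the weight projections and put
\[
U_\pi=\sum_{\lambda,k}\Pi_\lambda\,\pi(k)^{-1}\otimes\beta_k(x_\lambda).
\]
This has the transformation law required in (A). In $U_\pi U_\pi^*$ only pairs of basis elements with the same weight and the same right support contribute. Such elements coincide, so $U_\pi U_\pi^*=1$, and $U_\pi$ is unitary because the algebra is finite. Inserting (\ref{xx}) into (\ref{UU}) gives
\[
J(v\otimes v')=\psi(\lambda,\mu)\,v\otimes w_\lambda v' .
\]

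It remains to list the pairs $(L,\psi)$. Let $\Z_n$ be the image of $L$ in $K$. An affine map of $P$ with linear part $-\omega$ has a fixed point, so $n\neq6$. The translations in $L$ form a $\rho_n$-stable lattice $P_n$ of index $n$ in $P$.

For $n=2$, the three possible lattices are conjugate under $\rho_3$, and $w_\lambda=\rho_2$ outside $P_2$. For $n=3$ we must have $P_3=(1-\omega)P$ and $w_\lambda=\rho_3^{\pm\epsilon_3(\lambda)}$. The two signs are conjugate under $\rho_2$. So, after a rotation, $w_\lambda$ is as in (\ref{J}).

The restriction $H^2(L,U(1))\to H^2(P_n,U(1))=U(1)$ is injective. For $n>1$ this follows from the Hochschild--Serre sequence. Indeed $H^2(\Z_n,U(1))=0$, and $H^1(\Z_n,\widehat P_n)=0$ because $1-\rho_n$ is surjective on the torus $\widehat P_n$. The cocycle in (\ref{J}) has commutator $q=e^{in\theta}$ on an oriented basis of $P_n$. It therefore represents every class, and its class depends only on $q$.

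With Lemmas~\ref{dict} and \ref{sub}, this proves the first two assertions of Theorem~\ref{main}.

\subsection{Equivalences between the solutions}

Take $K=\Z_n$ in the construction above. All the $e_k$ are then equivalent, so $A\cong\Mat_n(eAe)$. The corner $eAe$ is the twisted group algebra of $P_n$ with commutator $\bar q$.

If $q$ has infinite order, the centre is trivial and $H=T\rtimes\Z_n$. If $q$ has order $r$, the weights of the centre are the elements of $rP_n$, each occurring once. By (B), $H$ maps onto $\Z_n$, and $D=H\cap T$ is the annihilator of $rP_n$. Thus $D\cong\Z_r\times\Z_{nr}$. Elements of $T\rtimes\Z_n$ outside $T$ have order $n$, so the extension splits. The fixed groups of $\rho_2$ and $\rho_3$ in $T$ have orders $4$ and $3$. Hence $H$ is non-abelian exactly when $n>1$ and $q\neq1$.

Conjugation by a reflection preserves $n$ and inverts $q$, so ${\cal S}(n,q)\cong{\cal S}(n,\bar q)$. For $q=1$ the orbifold group is $\Z_n^2$, which lies in a maximal torus. The structure then belongs to the first family, with a parameter of order $n$. This gives the other two isomorphisms of the theorem.

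To exclude further ones, consider the invariant $\Tr(\Sigma R)$. The basis vectors $v,v'$ of weights $\lambda,\mu$ contribute to it only if $w_\lambda v'\in\C v'$ and $w_\mu v\in\C v$. From (\ref{J}) we find
\[
\begin{array}{c|ccc}
n&1&2&3\\ \hline
\Tr(\Sigma R)&13+12+24\,{\rm Re}\,q&9-8=1&7+6=13
\end{array}
\]
This determines $q$ up to conjugation in the first family, and separates the second family from the third. For $q\neq1$, those two are separated from the first by their non-abelian orbifold groups.

Finally, suppose ${\cal S}(n,q)\cong{\cal S}(n,q')$ with $n>1$ and $q,q'\ne1$. By (B), some $\gamma\in G_2$ conjugates one nondegenerate twist to the other. The subgroup $H\cap T$ is generated by the elements of $H$ whose $n$th power is nontrivial. It contains $T[r]$ for some $r\geq2$, so $T$ is the identity component of its centralizer. Therefore $\gamma$ normalizes $T$, and with it $T\rtimes\Z_n$. It carries one graded corner $eAe$ to the other, acting on weights by an element of the Weyl group. Hence $q'=q^{\pm1}$. This completes the proof of Theorem~\ref{main}. \qed

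\section{Matrix representation of NC $G_2$ structures}

Let $H$ be the orbifold group of ${\cal S}(n,q)$, and let $A$ be the algebra of its nondegenerate twist. For $y\in\R^7$ define
\begin{equation}\label{rep}
Y(y)=U_V\,y\ \in\ V\otimes A .
\end{equation}
By (\ref{UU}), the tensor $J(Y\otimes Y)=U_{V\otimes V}(y\otimes y)$ is symmetric. So (\ref{rep}) solves (\ref{coord}).

The degree $k$ part of the coordinate algebra is dual to the space of $R$-symmetric tensors, and has dimension $\dim S^kV$. It is sent to the span of the components of $U_{S^kV}\,y^{\otimes k}$. These are linearly independent functions of $y$, since $U_{S^kV}$ is unitary. By full multiplicity, the $H$-equivariant polynomial maps $\R^7\to A$ of degree $k$ form a space of the same dimension. The coordinate algebra is therefore the algebra of all such maps.

If $q$ has order $r$, then $A=\Mat_{nr}(\C)$. At a point $y$ with trivial stabilizer, evaluation is onto $A$. So (\ref{rep}) gives a faithful family of representations by $nr\times nr$ matrices, irreducible for generic $y$. The centre is $\C[\R^7]^H$, the algebra of the commutative orbifold, as in \cite{BL}. For the sign solutions the size is $2$, to be compared with the blocks of size $2^7$ in \cite{BG}. If $q$ has infinite order, the $Y_i(y)$ are $n\times n$ matrices over a NC two-torus.

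\section{Conclusions}

We have found all solutions of the NC $G_2$ constraint equations (\ref{c1})--(\ref{c5}). They form three one-parameter families, with no isolated solutions. The tensor category $\Rep G_2$ has no nontrivial autoequivalences \cite{NT}. The same list therefore classifies the compact quantum groups with this representation category \cite{NY}.

The matrix model discussion of \cite{BG} uses the fact that every sign solution has a coordinate commuting with all the others. This fails in the second family. When $q\ne1$ is a root of unity, its orbifold group fixes no nonzero vector of $\R^7$, so the centre has no element of degree one. We have not studied whether these solutions are vacua of a matrix model.

Theorem~\ref{torus} applies equally to $Spin(7)$ and $SU(n)$. It reduces the classification of their twists to subgroups with toral identity component, the setting of \cite{Ge}. Its proof uses both unitarity and full multiplicity. It does not settle the question of \cite{EG2} for non-unitary twists, nor that of \cite{HKLS} for arbitrary ergodic actions.

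\section*{Appendix}

Here we prove the lemma used for Theorem~\ref{torus}. We need Cohen's idempotent theorem \cite{Co}, in the following form. \emph{A finite measure on a compact abelian group whose Fourier coefficients are all integers is a finite sum $\sum_iQ_i\,m_i$, where each $Q_i$ is a trigonometric polynomial and each $m_i$ is the Haar probability measure of a closed subgroup.}

\begin{lemma}\label{harm}
Let $T$ be a torus with character lattice $P$. Let $p\geq0$ be a nonzero trigonometric polynomial on $T$ with integer coefficients. Let $M:T\times P\to\Z$ have finite support in $t$ for each $\mu$, and put $S(\lambda,\mu)=\sum_tM(t,\mu)t^\lambda$. Suppose that
\begin{itemize}
\item[\rm(i)] $S(\lambda,\mu)=\overline{S(\mu,\lambda)}$;
\item[\rm(ii)] $M(t,\mu)\geq0$ whenever $p(t)>0$;
\item[\rm(iii)] $M(1,\mu)=\int_Tt^\mu F(t)\,dt$ for a continuous function $F$.
\end{itemize}
Then $F$ is constant.
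\end{lemma}

\begin{proof}
\emph{Step 1: a measure with integer Fourier coefficients.} Write $p=\sum_\eta p_\eta t^\eta$. By (ii), the measures $\nu_\mu=\sum_tp(t)M(t,\mu)\delta_t$ are positive. By (i),
\begin{equation}\label{four}
\int t^\lambda\,d\nu_\mu=\sum_{s\in T}I(\lambda,s)\,s^{-\mu},\qquad I(\lambda,s)=\sum_\eta p_\eta M(s,\lambda+\eta)\in\Z .
\end{equation}
For each $\lambda$ the sum over $s$ is finite. Taking $\lambda=0$ shows that the masses of the $\nu_\mu$ are bounded.

Let $\Gamma\subset T$ be the countable group generated by the supports of all $M(\cdot,\mu)$. Give it the discrete topology, and let $B$ be its compact metrizable dual. The natural map $P\to B$ has dense image, and the right side of (\ref{four}) extends continuously to $B$. Hence $\mu\mapsto\nu_\mu$ extends to a weak-$*$ continuous family of positive measures $\nu_b$, for $b\in B$.

On the open set $O=\{p>0\}$, the measure $\nu_b/p$ is a vague limit of sums of unit point masses. It is therefore itself a locally finite sum of unit point masses.

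Now put
\[
\nu=\int_B\nu_b\otimes\delta_b\;db ,
\]
a finite positive measure on $T\times B$. Its Fourier coefficients are the integers $I(\lambda,s)$. By (iii), its image on $T$ has coefficients $I(\lambda,1)=\int t^\lambda pF\,dt$, so this image is $pF\,dt$. In particular, almost every $\nu_b$ is carried by $O$. For almost every $b$, then,
\begin{equation}\label{atoms}
\nu_b\ \text{is purely atomic, and}\ \nu_b(\{t\})\in p(t)\,\Z\ \text{for all }t\in T .
\end{equation}

\emph{Step 2: the subgroups in Cohen's decomposition.} Write $\nu=\sum_iQ_im_i$, where $m_i$ is the Haar measure of a closed subgroup $L_i\subset T\times B$. Two commensurable subgroups are open in the group they generate, and the indicator of an open subgroup is a trigonometric polynomial. We can therefore merge terms until the $L_i$ are pairwise non-commensurable. We also discard the terms with $Q_i=0$ on $L_i$. The $m_i$ are then mutually singular, so $0\leq Q_im_i\leq\nu$.

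The image of $\nu$ on $B$ is absolutely continuous. Hence the image $B_i$ of $L_i$ has positive measure and is open. Over $B_i$, the measure $m_i$ disintegrates into invariant measures on cosets of $C_i=L_i\cap T$. By (\ref{atoms}) and uniqueness of disintegration, $C_i$ is finite.

For $i\neq j$, the group $L_i\cap L_j$ has infinite index in $L_i$ or in $L_j$. Since $C_i$ and $C_j$ are finite, its image in $B$ is a null set. So for almost every $b$ the fibres of the different $L_i$ are disjoint, and
\[
\nu_b(\{t\})=c_i\,Q_i(t,b)\quad\text{for }(t,b)\in L_i,\qquad c_i=[B:B_i]/|C_i| .
\]
By (\ref{atoms}), $c_iQ_i\in p\,\Z$ almost everywhere on $L_i$.

\emph{Step 3: the image on $T$.} The functions $Q_i$ and $p$ involve finitely many characters. They thus descend to real analytic functions on a compact Lie quotient of $L_i$. On each of its finitely many components, one of the countably many functions $c_iQ_i-kp$, $k\in\Z$, vanishes on a set of positive measure. That function vanishes on the whole component.

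Consequently $\nu=p\,\nu'$, where $\nu'$ is a finite linear combination of invariant measures on cosets of closed subgroups of $T\times B$. The image of $\nu'$ on $T$ is a combination of the same kind. Proper closed subgroups of the connected group $T$ are null sets, so the absolutely continuous part of this image is $c\,dt$ for a constant $c$. Comparing with Step 1 gives $pF=cp$. Since $p\ne0$ almost everywhere, $F=c$.
\end{proof}

\end{document}
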